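\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm, hyperref}

\newcommand{\cfk}{\mathit{CFK}}
\newcommand{\hf}{\mathit{HF}}
\newcommand{\spinc}{\mathfrak{s}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[$\Upsilon$ as a Legendre transform, without staircases]{The $\Upsilon$ function of $L$--space knots as a Legendre transform, without staircases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borodzik and Hedden proved that the $\Upsilon$ function of an $L$--space knot is the Legendre transform of a function recording the $d$--invariants of large surgeries. We derive this directly from the large surgery formula, by cutting one cycle into two. The structure theorem for the knot Floer complexes of $L$--space knots is not used. The argument also covers connected sums.
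\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of a relation between two concordance invariants of a knot in $S^3$. One is the function $\Upsilon(t)$ of Ozsv\'ath, Stipsicz and Szab\'o \cite{OSS}. The other is the function $J(x)$, which records the $d$--invariants of large surgeries on the knot. The relation is due to Borodzik and Hedden.

\begin{theorem}[{\cite[Theorem 1.1]{BH}}]\label{thm:main}
If $K$ is an $L$--space knot, then for all $t\in[0,2]$
\begin{equation}\label{eq:main}
\Upsilon_K(t)=\max_{x\in\R}\,\bigl(tx-2J_K(-x)\bigr).
\end{equation}
That is, $\Upsilon_K$ is the Legendre transform of $x\mapsto 2J_K(-x)$.
\end{theorem}

\noindent By an $L$--space knot we mean a knot with a \emph{positive} integer surgery that is an $L$--space. We also recover the extension given in \cite[Section 5]{BH}.

\begin{corollary}\label{cor:sums}
Formula \eqref{eq:main} holds for connected sums of $L$--space knots.
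\end{corollary}

The earlier proofs known to us all rest on the theorem that the knot Floer complex of an $L$--space knot is a staircase; see \cite[Theorem 1.2]{OSlens} and \cite[Remark 6.6]{Hom}, or \cite[Theorem 5.14]{CZZ} for a recent proof by Koszul duality. Borodzik and Hedden take the formulas for $\Upsilon$ and $J$ which were extracted from the staircase in \cite{OSS} and \cite{BL}, and match them by an induction and a case analysis. The matching can be shortened by reading both invariants off the corners of the staircase, in the manner of \cite[Sections 3.2 and 6]{Alfieri} or \cite{Umare}, but one still has to determine the whole complex first.

We do not determine the complex. For any knot, $\Upsilon$ records which half--planes contain a cycle generating $H_0(\cfk^\infty)$. The right side of \eqref{eq:main} records which half--planes contain a \emph{quadrant} that contains such a cycle. For an $L$--space knot these conditions agree: choose the cycle as far to the left as possible, cut off its last column, and close that column up inside a quadrant. This is Lemma~\ref{lem:cut}. It replaces the staircase theorem, both formulas, and the matching. The only property of $L$--space knots that enters is that $\hf^-$ of a large surgery has no $U$--torsion.

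The description of $\Upsilon$ by half--planes is Livingston's \cite{Liv}, and the treatment of half--planes and quadrants on an equal footing follows Alfieri \cite{Alfieri}; see also Sato \cite{Sato}. The cut is the usual Mayer--Vietoris argument, carried out on chains. Its closest precedent that we know is \cite[Section 14]{Liv}, where a chain is closed up inside $\{i<0\}$ in order to show that $\Upsilon'(0)=-\tau$.

\section{Review of the knot Floer complex}

The facts in this section hold for every knot $K\subset S^3$; see \cite{OSknots,Ras}. We work over $\F=\Z/2$.

The complex $C=\cfk^\infty(K)$ is a free $\F[U,U^{-1}]$--module on a finite set of elements $e$, each with a Maslov grading $M(e)$ and an Alexander grading $A(e)$. The elements $U^re$ form a basis over $\F$. The element $U^re$ has grading $M(e)-2r$ and is placed at the point $(i,j)=(-r,A(e)-r)$. The \emph{terms} of a chain are the basis elements that occur in it. The differential commutes with $U$, lowers the grading by one, and increases neither coordinate. We have $H_*(C)=\F[U,U^{-1}]$, with $1$ in grading zero.

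\begin{definition}
A \emph{generating cycle} is a cycle of grading zero that is not a boundary in $C$. For $a,b\in\Z$, the \emph{quadrant} $C(a,b)$ is the subcomplex spanned by the basis elements with $i\le a$ and $j\le b$.
\end{definition}

\noindent There are finitely many generating cycles, because $C$ is finite in each grading. Multiplication by $U^a$ identifies $C(a,a+m)$ with $C(0,m)$. Inverting $U$ in any quadrant gives $C$, so the kernel of $H_*(C(a,b))\to H_*(C)$ is the $U$--torsion submodule.

\begin{theorem}[Large surgery formula, {\cite[Section 4]{OSknots}, \cite{Ras}}]\label{thm:large}
Fix $m\in\Z$. For all sufficiently large integers $q$, and with the standard labeling $\spinc_m$ of Spin$^c$ structures, there is an isomorphism of $\F[U]$--modules
\[\hf^-(S^3_q(K),\spinc_m)\cong H_*(C(0,m)).\]
If $-2J(m)$ is the largest grading of a homogeneous non-torsion class in $H_*(C(0,m))$, then
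\[d(S^3_q(K),\spinc_m)=\frac{(q-2m)^2-q}{4q}-2J(m).\]
\end{theorem}

\noindent The last equation is the definition of $J=J_K$ for an arbitrary knot in \cite{BH}. As there, we extend $J$ to $\R$ by making it affine between consecutive integers. For $L$--space knots \cite{BH} also defines $J$ by counting gaps. We prove in Section~\ref{sec:gap} that the two definitions agree.

\section{The $\Upsilon$ function and the $J$--function for a knot $K$}

Fix $t\in[0,2]$ and put
\[\ell(i,j)=(2-t)i+tj.\]
This function is nondecreasing in each variable. For a nonzero chain $z$, let $\ell(z)$ be the largest value of $\ell$ on the terms of $z$. We use Livingston's form of the definition of $\Upsilon$ \cite[Sections 5 and 15]{Liv}:
\begin{equation}\label{eq:ups}
\Upsilon_K(t)=-\min\{\ell(z)\colon z\text{ is a generating cycle}\}.
\end{equation}
The Legendre transform $L_K(t)=\sup_{x\in\R}\,(tx-2J(-x))$ has a similar description.

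\begin{lemma}\label{lem:legendre}
For every knot the supremum is attained, and
\begin{equation}\label{eq:L}
L_K(t)=-\min\{\ell(a,b)\colon C(a,b)\text{ contains a generating cycle}\}.
\end{equation}
In particular, $L_K(t)\le\Upsilon_K(t)$.
\end{lemma}

\begin{proof}
The minimum exists, since each of the finitely many generating cycles lies in a smallest quadrant. Multiplication by $U^a$ identifies the generating cycles in $C(a,a+m)$ with the cycles of grading $-2a$ in $C(0,m)$ that represent non-torsion classes. So $J(m)$ is the least $a$ for which $C(a,a+m)$ contains a generating cycle. As $\ell(a,a+m)=2a+tm$, the right side of \eqref{eq:L} equals $\max_{m\in\Z}\,(-tm-2J(m))$. This is $L_K(t)$, because $tx-2J(-x)$ is affine between consecutive integers. Finally, a generating cycle $z\in C(a,b)$ has $\ell(z)\le\ell(a,b)$, which gives the inequality.
\end{proof}

\begin{remark}
The transform is $+\infty$ for $t\notin[0,2]$, so its domain is exactly that of $\Upsilon$. Indeed, if $C(a,b)$ contains a generating cycle, then $J(-x)\le\max(a,b+x)$ for all $x\in\Z$.
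\end{remark}

\section{The $\Upsilon$ function for an $L$--space knot}

Let $K$ be an $L$--space knot. By the surgery exact triangle, if $q>0$ and $S^3_q(K)$ is an $L$--space, then so is $S^3_{q+1}(K)$ \cite[Proposition 2.1]{OSlens}. Thus all large surgeries are $L$--spaces, that is, they have $\hf^-\cong\F[U]$ in each Spin$^c$ structure. By Theorem~\ref{thm:large}, no quadrant has $U$--torsion in its homology. In other words,
\begin{equation}\label{eq:inj}
H_*(C(a,b))\longrightarrow H_*(C)\quad\text{is injective for all }a,b\in\Z.
\end{equation}

\begin{lemma}\label{lem:cut}
For an $L$--space knot $K$, some quadrant $C(a,b)$ with $\ell(a,b)\le-\Upsilon_K(t)$ contains a generating cycle.
\end{lemma}

\begin{proof}
Let $P$ be the span of the basis elements in the half--plane $\ell\le-\Upsilon_K(t)$. By \eqref{eq:ups}, $P$ contains a generating cycle. Choose one, $z$, for which the largest $i$--coordinate of a term is as small as possible, and call this coordinate $a$. Write $z=z'+z''$, where $z'$ lies in $i<a$ and $z''$ lies in the column $i=a$. Let $(a,b)$ be the position of a highest term of $z''$. Then $\ell(a,b)\le-\Upsilon_K(t)$, and so $z''\in C(a,b)\subset P$.

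The boundary $\partial z'=\partial z''$ lies in $i\le a-1$ because $z'$ does, and in $j\le b$ because $z''$ does. By \eqref{eq:inj} it equals $\partial w$ for some $w\in C(a-1,b)$ of grading zero. Hence
\[z=(z'+w)+(z''+w)\]
is a sum of two cycles. The first lies in $P$ and in $i<a$, so it is a boundary, by the choice of $z$. Therefore the second is a generating cycle, and it lies in $C(a,b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:cut} and \eqref{eq:L} give $L_K(t)\ge\Upsilon_K(t)$. The opposite inequality is part of Lemma~\ref{lem:legendre}.
\end{proof}

\begin{example}
The left--handed trefoil shows how the cut can fail without \eqref{eq:inj}. Its standard complex has one generating cycle, with terms at $(-1,0)$ and $(0,-1)$. Their common boundary sits at $(-1,-1)$ and does not bound in $C(-1,-1)$. Here $\Upsilon_K(1)=1$ and $L_K(1)=0$.
\end{example}

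\section{The gap function for an $L$--space knot}\label{sec:gap}

We now check that $J$ is the counting function of \cite[Section 4]{BH}, so that Theorem~\ref{thm:main} is proved with either definition. The statement is known; see \cite[Theorem 1.2]{OSrational} and \cite{BL}. We include the standard Euler characteristic argument (compare \cite{GN,Krc}) to show that it needs no staircase either.

It uses two more facts that hold for all knots \cite{OSknots}. First, the homology of the subcomplex $C\{i\le0\}$ maps isomorphically onto $\F[U]\subset H_*(C)$. Since $C(0,m)=C\{i\le 0\}$ for large $m$, this gives $J(m)=0$ for large $m$. Second, $\sum_e(-1)^{M(e)}T^{A(e)}$ is the symmetrized Alexander polynomial $\Delta_K(T)=\sum_{k=-g}^gc_kT^k$, where $g$ is the genus and $\Delta_K(1)=1$.

\begin{proposition}
For an $L$--space knot $K$ there is a finite set $B\subset\Z_{\ge0}$ with
\[\Delta_K(T)=T^{-g}\Bigl(1+(T-1)\sum_{\beta\in B}T^\beta\Bigr).\]
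If $\mathcal G=\Z_{<0}\cup B$, then $J(m)=\#\{n\in\mathcal G\colon n\ge m+g\}$ for all $m\in\Z$.
\end{proposition}

\begin{proof}
By \eqref{eq:inj}, $H_*(C(0,m))$ is the submodule $U^{J(m)}\F[U]$ of $H_*(C)$. So the quotient $C(0,m+1)/C(0,m)$ has homology $U^{J(m+1)}\F[U]/U^{J(m)}\F[U]$. This lies in even gradings, and has dimension $0$ or $1$ because $U$ annihilates the quotient. The quotient has one basis element $U^{A(e)-m-1}e$ for each $e$ with $A(e)>m$. Taking Euler characteristics,
\[\sum_{k>m}c_k=J(m)-J(m+1)\in\{0,1\}.\]
If $m+g<0$, the left side is $\Delta_K(1)=1$. Otherwise it is the coefficient of $T^{m+g}$ in the polynomial
\[\frac{T^g\Delta_K(T)-1}{T-1}=\sum_kc_k\,\frac{T^{k+g}-1}{T-1}.\]
Thus $B$ exists, and $J(m)-J(m+1)=1$ exactly when $m+g\in\mathcal G$. Since $J$ vanishes for large $m$, summing these differences gives the formula.
\end{proof}

\section{Connected sums of $L$--space knots}

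For arbitrary knots, the complex of a connected sum is bifiltered, graded homotopy equivalent to the tensor product over $\F[U,U^{-1}]$ of the complexes of the summands \cite[Theorem 7.1]{OSknots}. Moreover, $\Upsilon$ is additive under connected sum \cite[Proposition 1.8]{OSS}. With these facts we do not need to compute the $J$--function of a sum.

\begin{proof}[Proof of Corollary~\ref{cor:sums}]
Let $K=K_1\#\dots\#K_n$, where the $K_k$ are $L$--space knots. Lemma~\ref{lem:cut} gives a generating cycle for each $K_k$ in a quadrant whose corner satisfies $\ell(a_k,b_k)\le-\Upsilon_{K_k}(t)$. Their tensor product gives a generating cycle for $K$ in $C(\sum a_k,\sum b_k)$. Since $\ell$ is linear, \eqref{eq:L} yields $L_K(t)\ge\sum_k\Upsilon_{K_k}(t)=\Upsilon_K(t)$. The opposite inequality is again part of Lemma~\ref{lem:legendre}.
\end{proof}

\section{Concluding remarks}

Borodzik and Hedden ask whether Theorem~\ref{thm:main} has a version for all knots. Cutting a cycle at every column gives a partial answer, which is not needed above.

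Let $N=N(K)\ge0$ be the least integer such that $U^N$ annihilates the odd--graded homology of every quadrant. Such an integer exists. Indeed, that homology is a finitely generated $U$--torsion module, and up to powers of $U$ there are only finitely many quadrants, since one of the two conditions defining $C(a,b)$ is redundant when $|a-b|$ is large.

\begin{proposition}
For every knot $K$ and every $t\in[0,2]$,
\[L_K(t)\le\Upsilon_K(t)\le L_K(t)+2N(K).\]
\end{proposition}

\begin{proof}
Only the second inequality remains to be shown. Take a generating cycle $z$ with $\ell(z)=-\Upsilon_K(t)$. Write $z=z_1+\dots+z_n$, where $z_k\ne0$ lies in the column $i=a_k$ and $a_1<\dots<a_n$. Let $b_k$ be the largest $j$--coordinate of a term of $z_k+\dots+z_n$. Then $z_k\in C(a_k,b_k)$. Also $\ell(a_k,b_k)\le\ell(z)$, because $z$ has a term at some $(i,b_k)$ with $i\ge a_k$.

For $0<k<n$, the cycle $\partial(z_1+\dots+z_k)=\partial(z_{k+1}+\dots+z_n)$ has grading $-1$ and lies in
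\[C(a_k,b_{k+1})=C(a_k,b_k)\cap C(a_{k+1},b_{k+1}).\]
Its product with $U^N$ is therefore $\partial w_k$ for some $w_k\in C(a_k,b_{k+1})$ of grading $-2N$. Put $w_0=w_n=0$. For $1\le k\le n$, the chains
\[z_k+U^{-N}(w_{k-1}+w_k)\in C(a_k+N,b_k+N)\]
are cycles, and their sum is $z$. So one of them is a generating cycle. For that $k$, \eqref{eq:L} gives $L_K(t)\ge-\ell(a_k,b_k)-2N\ge\Upsilon_K(t)-2N$.
\end{proof}

In particular, \eqref{eq:main} holds, and $\Upsilon_K$ is convex, whenever the large surgery modules $H_*(C(0,m))$ are all supported in even gradings, even if they have torsion.

\end{document}
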